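\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=16cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mV}{\mathcal V}
\newcommand{\Cat}{\infty\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
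\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Opl}{\mathrm{Oplax}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\en}{\mathrm{end}}

\begin{document}

\title{Monads, monadic morphisms and actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heine's theorem that in an $(\infty,2)$-category with Eilenberg-Moore objects the opposite of the $\infty$-category of monads is a localization of the $\infty$-category of right adjoint morphisms, with the monadic morphisms as local objects. The object carrying the monad is allowed to vary. We realize both sides as full subcategories of one $\infty$-category, whose objects are morphisms equipped with an action of a monad. The two embeddings follow from the description of oplax squares as a comma $\infty$-category. No adjoints and no Eilenberg-Moore objects have to be constructed in an $(\infty,2)$-category of diagrams.
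\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic structure and its representations often determine each other, and what links them is an action. A ring, for example, acts on the forgetful functor from its modules to abelian groups. This action is universal in two ways. Any ring that acts on the forgetful functor acts through the given ring, and any functor to abelian groups on which the given ring acts lifts to modules. The first property recovers the ring, and the second recovers the modules.

Both properties make sense in an $(\infty,2)$-category $\mC$. Let $T$ be a monad on $X\in\mC$, that is, an associative algebra in $\Mor_\mC(X,X)$, and suppose that $T$ acts from the left on a morphism $g\colon Y\to X$. The action is an \emph{endomorphism action} if it exhibits $T$ as the endomorphism object of $g$. It is an \emph{Eilenberg-Moore action} if it induces equivalences
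$$\Mor_\mC(Z,Y)\simeq\LMod_T(\Mor_\mC(Z,X))$$
for all $Z\in\mC$. In the second case $g$ is called an Eilenberg-Moore object of $T$, and the morphisms arising in this way are called monadic.

Heine \cite{Heine} organizes the monads on all objects of $\mC$ into an $\infty$-category $\Mon(\mC)$ over $\mC^\op$. We give a new proof of his duality theorem \cite[Theorem 1.1]{Heine}:

\begin{theorem}[Theorem \ref{main}]\label{intro}
Suppose that every monad in the $(\infty,2)$-category $\mC$ has an Eilenberg-Moore object. Let $\Fun([1],\mC)^\R$ and $\Fun([1],\mC)^\mon$ be the full subcategories of $\Fun([1],\mC)$ on the right adjoint and on the monadic morphisms. Taking the monad of a right adjoint and the Eilenberg-Moore object of a monad defines an adjunction
$$\End\colon\Fun([1],\mC)^\R\rightleftarrows\Mon(\mC)^\op\colon\Alg .$$
The right adjoint is fully faithful and induces an equivalence $\Mon(\mC)^\op\simeq\Fun([1],\mC)^\mon$.
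\end{theorem}

The adjunction is relative to $\mC$, so it can be restricted to a single object:

\begin{corollary}[Corollary \ref{fiber}]\label{introfiber}
For $\mC$ as above and $X\in\mC$, the $\infty$-category $\Alg(\Mor_\mC(X,X))^\op$ is a localization of the $\infty$-category of right adjoint morphisms with target $X$. The local objects are the monadic ones.
\end{corollary}

The difficulty in Theorem \ref{intro} is functoriality with respect to morphisms between monads on different objects. We handle it by introducing the $\infty$-category $\Act(\mC)$ of all actions of monads on morphisms. It comes with two forgetful functors
$$\Fun([1],\mC)\xleftarrow{\ p\ }\Act(\mC)\xrightarrow{\ q\ }\Mon(\mC)^\op .$$
Let $\Act(\mC)^\en$ be the full subcategory of endomorphism actions on right adjoints, and $\Act(\mC)^\EM$ that of Eilenberg-Moore actions. The theorem is a formal consequence of three statements:
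\begin{enumerate}
\item $\Act(\mC)^\EM$ is contained in $\Act(\mC)^\en$ (Proposition \ref{EMend}).
\item $p$ restricts to an equivalence $\Act(\mC)^\en\simeq\Fun([1],\mC)^\R$ (Proposition \ref{propp}).
\item $q$ induces equivalences on spaces of maps into objects of $\Act(\mC)^\EM$ (Proposition \ref{propq}).
\end{enumerate}
The first statement concerns a single action. Since $p$ and $q$ are functors from the start, the other two can be checked on one morphism at a time. For this it is enough to know that the oplax squares between two morphisms of $\mC$ form a comma $\infty$-category (Lemma \ref{squares}).

\subsubsection*{Relation to other work}

For $2$-categories the relation between monads and Eilenberg-Moore objects goes back to Street \cite{Street}. For monads on a fixed $\infty$-category the duality is stated by Lurie \cite[Remark 4.7.3.8]{HA}. Henry-Meadows \cite[Section 3]{HM} give a proof of that case from Lurie's theory of endomorphism objects, which is also our main tool. The results of Section \ref{secmonads} are known, see \cite[Lemma 4.7.3.1]{HA}, \cite[Sections 3.2, 3.3]{Heine} and \cite[Chapter 7]{Stefanich}. We include their short proofs.

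Theorem \ref{intro} is due to Heine, and so is the idea that a diagram of monads is a single monad among diagrams and oplax transformations. We use this idea to describe $\Mon(\mC)$ and to define $\Act(\mC)$. Heine's proof goes on to characterize the right adjoints in the $(\infty,2)$-category of such diagrams and to construct Eilenberg-Moore objects there. This rests on a criterion for adjoints in functor $(\infty,2)$-categories, on a theory of lax limits, and on Eilenberg-Moore objects in slices of $\Cat$ and in presheaves \cite[Sections 3.5, 4.1 and Appendices A, B]{Heine}. Propositions \ref{propp} and \ref{propq} replace all of these steps.

Haugseng \cite[Theorems 1.1, 1.2]{Haugseng} proves a version of the duality, at the level of $(\infty,2)$-categories, for those $\mC$ that are modeled by an $\infty$-cosmos. He uses the Gray tensor product, the coherence theorem for adjunctions of Riehl-Verity \cite{RV} and the thesis of Zaganidis \cite{Zaganidis}. Adjoints among lax transformations are studied in general by Abell\'an-Gagna-Haugseng \cite{AGH}. We need none of these results, and we do not use the Barr-Beck theorem. The device of extracting adjoint functors from an $\infty$-category with two projections is familiar from Lurie's pairings \cite[Section 5.2.1]{HA}, and the $2$-morphism $\lambda$ in the proof of Proposition \ref{propp} comes from the classical mate construction \cite{KS}.

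\subsubsection*{Notation and terminology}

An $(\infty,2)$-category is an $\infty$-category enriched in $\Cat$, and $2$-functors and $2$-adjunctions are the enriched ones. Throughout, $\mC$ is an $(\infty,2)$-category, and we work in a universe in which it is small. We write
\begin{itemize}
\item $\Mor(X,Y)$ for $\infty$-categories of morphisms and $\Map(X,Y)$ for mapping spaces,
\item $\mB^\simeq$ for the space of objects of an $\infty$-category $\mB$,
\item $\FUN(\mC,\mD)$ for the $(\infty,2)$-category of $2$-functors,
\item $g^*$ and $g_*$ for precomposition and postcomposition with $g$.
\end{itemize}
In expressions like $\Fun(S,\mC)$ and $\Cat_{/\mC}$ the symbol $\mC$ stands for the underlying $\infty$-category. Juxtaposition denotes composition of morphisms and whiskering, while $\circ$ between $2$-morphisms denotes vertical composition.

\section{Modules, presheaves and fibrations}

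This section states the general results that we use. None of them mentions monads.

\subsection{Free modules and endomorphism actions}

\begin{definition}
Let $F\colon\mB\to\mD$ be a functor. A morphism $\alpha\colon F(x)\to y$ is \emph{universal} for $F$ if for all $z\in\mB$ it induces an equivalence $\Map(z,x)\to\Map(F(z),y)$.
\end{definition}

If every $y\in\mD$ receives a universal morphism, then $F$ has a right adjoint whose counit is given by these morphisms \cite[Proposition 6.1.11]{Cisinski}.

Let $\mV$ be a monoidal $\infty$-category and $\mN$ an $\infty$-category left tensored over $\mV$. We write $\LMod(\mN)$ for the $\infty$-category of pairs of an algebra $A\in\Alg(\mV)$ and a left $A$-module in $\mN$, and $\LMod_A(\mN)$ for its fiber over $A$. Algebras and modules are maps of $\infty$-operads. Hence $\Alg(\mV)^\simeq$ and $\LMod(\mN)^\simeq$ preserve limits in the pair $(\mV,\mN)$. Such limits are formed on underlying $\infty$-categories.

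\begin{definition}
An \emph{action} on $x\in\mN$ is an object of $\{x\}\times_\mN\LMod(\mN)$. It is an \emph{endomorphism action} if its action map $A\otimes x\to x$ is universal for $(-)\otimes x\colon\mV\to\mN$.
\end{definition}

Part (1) below is \cite[Theorem 4.7.1.34, Corollary 4.7.1.40]{HA}, and part (2) is \cite[Proposition 4.2.4.2, Corollary 4.2.4.6]{HA}.

\begin{proposition}\label{lurie}
Let $x\in\mN$.
\begin{enumerate}
\item Suppose that there is a universal morphism $v\otimes x\to x$. Then $\{x\}\times_\mN\LMod(\mN)$ has a final object, and its final objects are the endomorphism actions. In particular, the space of endomorphism actions on $x$ is contractible.
\item For $A\in\Alg(\mV)$ there are a left $A$-module $M$ and a morphism $\eta\colon x\to M$ in $\mN$ such that $A\otimes x\to A\otimes M\to M$ is an equivalence. Every such $\eta$ exhibits $M$ as free on $x$, that is, it induces equivalences $\Map_{\LMod_A(\mN)}(M,M')\simeq\Map_\mN(x,M')$.
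\end{enumerate}
\end{proposition}

In the next lemma the subcategory $\mN'$ need not be closed under the action of $\mV$.

\begin{lemma}\label{transfer}
Let $\pi\colon\mN\to\mM$ be a $\mV$-linear functor and $\mN'\subset\mN$ a full subcategory on which $\pi$ is essentially surjective. Suppose that $\Map(m,n)\to\Map(\pi m,\pi n)$ is an equivalence for all $m\in\mN$ and $n\in\mN'$. Then $\pi$ induces for every $A\in\Alg(\mV)$ an equivalence
$$\mN'\times_\mN\LMod_A(\mN)\simeq\LMod_A(\mM).$$
\end{lemma}

\begin{proof}
In the $\infty$-operad that encodes $(\mV,\mN)$, consider the full suboperad spanned by the objects of $\mV$ and of $\mN'$. Its $A$-modules form the left hand side. Its map to the $\infty$-operad that encodes $(\mV,\mM)$ is the identity on $\mV$ and is essentially surjective. On multimorphisms with target $n\in\mN'$ it is given by the maps
$$\Map(v_1\otimes\dots\otimes v_k\otimes m,\,n)\to\Map(v_1\otimes\dots\otimes v_k\otimes\pi m,\,\pi n),$$
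which are equivalences by assumption. So it is an equivalence of $\infty$-operads.
\end{proof}

\subsection{The 2-Yoneda embedding}\label{secyoneda}

For an $\infty$-category $B$ we view $\Cat_{/B}$ as an $(\infty,2)$-category with morphism $\infty$-categories $\Fun_B(-,-)$. We use the following basic facts of enriched $\infty$-category theory \cite{Hinich,HeineEnr}.
\begin{itemize}
\item Composition makes $\Mor(Y,X)$ left tensored over $\Mor(X,X)$. This structure is natural in $Y$ and with respect to $2$-functors.
\item The $2$-Yoneda embedding $\iota\colon\mC\to\FUN(\mC^\op,\Cat)$ is fully faithful, and there is a natural equivalence $\Mor(\iota Y,F)\simeq F(Y)$.
\item In $\FUN(\mC^\op,\Cat_{/B})$ small colimits and tensors with $\infty$-categories are formed objectwise, and $\Mor(-,F)$ carries small colimits to limits.
\item $\FUN(\mC^\op,-)$ preserves $2$-adjunctions.
\end{itemize}
We apply the last fact to the $2$-adjunction $r_!\dashv r^*$ between composition with a functor $r\colon B'\to B$ and pullback along it, and to the $2$-adjunction $(-)\times B\dashv\Fun_B(B,-)$.

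\subsection{Cartesian fibrations}

\begin{notation}
For functors $\mB_1\xrightarrow{\phi}\mB\xleftarrow{\psi}\mB_0$ let
$$\phi\downarrow\psi:=\mB_1\times_\mB\Fun([1],\mB)\times_\mB\mB_0$$
be the comma $\infty$-category. Its objects are triples $x=(x_0,x_1,\theta\colon\phi x_1\to\psi x_0)$, and
\begin{equation}\label{commamaps}
\Map(x,y)\simeq\Map(x_1,y_1)\times_{\Map(\phi x_1,\psi y_0)}\Map(x_0,y_0).
\end{equation}
A morphism of $\phi\downarrow\psi$ is an equivalence if and only if its two components are.
\end{notation}

The Grothendieck construction is a $2$-functor $\FUN(S,\Cat)\to\Cat_{/S^\op}$, natural in the $\infty$-category $S$. It takes values in cartesian fibrations and functors preserving cartesian morphisms \cite[Section 3.2]{HTT}, \cite[Appendix A]{GHN}. For part (1) below see \cite[Example B.3.11, Section B.4]{HA} or \cite{AF}. For part (2) see \cite[Proposition 3.2.2.7]{HTT} and \cite[Section 7]{GHN}.

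\begin{proposition}\label{fib}\leavevmode
\begin{enumerate}
\item For a cartesian fibration $\mE\to B$ the endofunctor $(-)\times_B\mE$ of $\Cat_{/B}$ preserves small colimits.
\item Let $I:=[1]^\op$ and let $\mE\to I$ be the cartesian fibration associated to a functor $\psi\colon\mD_0\to\mD_1$. The cartesian morphisms $\psi(d)\to d$ induce an equivalence
$$(\mD_0\times I)\amalg_{\mD_0\times\{1\}}\mD_1\simeq\mE .$$
Moreover $\Fun_I(I,\mE)\simeq\id_{\mD_1}\downarrow\psi$, naturally in $\psi$. A section is cartesian if and only if the corresponding morphism $d_1\to\psi(d_0)$ is an equivalence.
\end{enumerate}
\end{proposition}

\section{Monads and their actions}\label{secmonads}

\subsection{The monad of a right adjoint}

\begin{definition}
A \emph{monad} on $X\in\mC$ is an object of $\Alg(\Mor(X,X))$. An \emph{action} on a morphism $g\colon Y\to X$ is an action on the object $g$ of the left $\Mor(X,X)$-tensored $\infty$-category $\Mor(Y,X)$.
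\end{definition}

Thus an action of $T$ on $g$ is an endomorphism action if its action map $Tg\to g$ is universal for $g^*\colon\Mor(X,X)\to\Mor(Y,X)$.

Recall that $l\colon X\to Y$ is left adjoint to $g$ if there are $2$-morphisms $\eta\colon\id_X\to gl$ and $\varepsilon\colon lg\to\id_Y$ with $g\varepsilon\circ\eta g\simeq\id_g$ and $\varepsilon l\circ l\eta\simeq\id_l$.

\begin{lemma}\label{adjoint}
Let $g\colon Y\to X$ have a left adjoint $l$, with unit $\eta$ and counit $\varepsilon$.
\begin{enumerate}
\item For every $k\colon Y\to W$ the $2$-morphism $k\varepsilon\colon klg\to k$ is universal for $g^*\colon\Mor(X,W)\to\Mor(Y,W)$.
\item A $2$-morphism $\alpha\colon Tg\to g$ is universal for $g^*$ if $\alpha l\circ T\eta\colon T\to gl$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Whiskering with $\eta$ and $\varepsilon$ exhibits $g^*$ as left adjoint to $l^*$. The counit at $k$ is $k\varepsilon$, which gives (1). The transpose of $\alpha$ is $\alpha l\circ T\eta$, which gives (2).
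\end{proof}

By Proposition \ref{lurie} (1), a right adjoint $g$ therefore carries a unique endomorphism action. The monad that acts is the \emph{monad of $g$}. Its underlying endomorphism is $gl$.

\subsection{Eilenberg-Moore objects}

For $M\in\LMod_T(\Mor(Y,X))$ and $y\colon Z\to Y$ we write $My$ for the image of $M$ under the $\Mor(X,X)$-linear functor $y^*$.

\begin{definition}\label{defEM}
An action $M$ of a monad $T$ on $u\colon Y\to X$ is an \emph{Eilenberg-Moore action} if for all $Z\in\mC$ the functor
$$\Mor(Z,Y)\to\LMod_T(\Mor(Z,X)),\qquad y\mapsto My$$
is an equivalence. We then call $u$ an \emph{Eilenberg-Moore object} of $T$. A morphism is \emph{monadic} if it carries an Eilenberg-Moore action of some monad.
\end{definition}

By the $2$-Yoneda lemma, such an action is the same as an equivalence $\iota Y\simeq\LMod_T(\Mor(-,X))$ over $\iota X$. This is how the definition is phrased in \cite{Heine}.

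\begin{proposition}\label{EMend}
Let $M$ be an Eilenberg-Moore action of $T$ on $u\colon Y\to X$. Then $u$ has a left adjoint and $M$ is an endomorphism action.
\end{proposition}

\begin{proof}
Let $\alpha\colon Tu\to u$ be the action map. The free $T$-module on $\id_X$ is of the form $Ml$ for some $l\colon X\to Y$. So there is $\eta\colon\id_X\to ul$ such that $\alpha l\circ T\eta\colon T\to ul$ is an equivalence. It remains an equivalence after whiskering with any $x\colon Z\to X$. By Proposition \ref{lurie} (2), $\eta x$ thus exhibits $Mlx$ as free on $x$. For every $y\colon Z\to Y$ we obtain an equivalence
\begin{equation}\label{transpose}
\Map(lx,y)\simeq\Map(Mlx,My)\simeq\Map(x,uy),\qquad\sigma\mapsto u\sigma\circ\eta x .
\end{equation}
Taking $x=u$ and $y=\id_Y$ gives $\varepsilon\colon lu\to\id_Y$ with $u\varepsilon\circ\eta u\simeq\id_u$. For $x=\id_X$ and $y=l$ the equivalence \eqref{transpose} sends $\varepsilon l\circ l\eta$ to
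$$u\varepsilon l\circ ul\eta\circ\eta\simeq u\varepsilon l\circ\eta ul\circ\eta\simeq\eta ,$$
which is also the image of $\id_l$. Hence $\varepsilon l\circ l\eta\simeq\id_l$, and $l$ is left adjoint to $u$. Finally, $\alpha$ is universal by Lemma \ref{adjoint} (2).
\end{proof}

\section{A proof of the duality}

The plan of this section is as follows:
\begin{enumerate}
\item We describe $\Mon(\mC)^\op$ and $\Act(\mC)$ by the functors into them.
\item We compute the oplax transformations between diagrams of shape $[1]$.
\item We use this computation to analyze first $p$ and then $q$, and deduce the theorem.
\end{enumerate}

\subsection{Diagrams of monads and diagrams of actions}

Oplax transformations are defined in \cite[Section 4.1]{Heine} in the following way.

\begin{construction}
For an $\infty$-category $S$ let $\mK(S):=\FUN(\mC^\op,\Cat_{/S^\op})$. The $2$-Yoneda embedding and the Grothendieck construction give a functor
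$$j\colon\Fun(S,\mC)\to\mK(S),$$
natural in $S$. Here $(jX)(Z)\to S^\op$ is the cartesian fibration associated to $s\mapsto\Mor(Z,X(s))$. The $\infty$-category of \emph{oplax transformations} between $Y,X\colon S\to\mC$ is
$$\Opl(Y,X):=\Mor_{\mK(S)}(jY,jX).$$
It is left tensored over $\Opl(X,X)$, compatibly with restriction in $S$. For $S=[0]$ it is $\Mor(Y,X)$. A natural transformation $g\colon Y\to X$ gives an object of $\Opl(Y,X)$, which we also denote by $g$.
\end{construction}

\begin{lemma}\label{descent}
For $Y,X\colon B\to\mC$ the functor $(\Cat_{/B})^\op\to\Cat$ that sends $r\colon S\to B$ to $\Opl(Yr,Xr)$ preserves small limits.
\end{lemma}

\begin{proof}
The $2$-adjunction $(r^\op)_!\dashv(r^\op)^*$ gives a natural equivalence
\begin{equation}\label{basechange}
\Opl(Yr,Xr)\simeq\Mor_{\mK(B)}(S^\op\times_{B^\op}jY,\,jX).
\end{equation}
Colimits in $\mK(B)$ are objectwise, so $S\mapsto S^\op\times_{B^\op}jY$ preserves small colimits by Proposition \ref{fib} (1). The functor $\Mor_{\mK(B)}(-,jX)$ carries them to limits.
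\end{proof}

\begin{construction}\label{defact}
We identify functors $S\to\Fun([1],\mC)$ with morphisms $g\colon Y\to X$ in $\Fun(S,\mC)$. By Lemma \ref{descent} the presheaves of spaces
\begin{align*}
(X\colon S\to\mC)&\ \mapsto\ \Alg(\Opl(X,X))^\simeq,\\
(g\colon S\to\Fun([1],\mC))&\ \mapsto\ \bigl(\{g\}\times_{\Opl(Y,X)}\LMod(\Opl(Y,X))\bigr)^\simeq
\end{align*}
on $\Cat_{/\mC}$ and on $\Cat_{/\Fun([1],\mC)}$ carry small colimits to limits. These two $\infty$-categories are presentable, so both presheaves are representable \cite[Proposition 5.5.2.2]{HTT}. We denote the representing objects by
$$\Mon(\mC)^\op\to\mC\qquad\text{and}\qquad p\colon\Act(\mC)\to\Fun([1],\mC).$$
Sending an action to the algebra that acts defines a functor $q\colon\Act(\mC)\to\Mon(\mC)^\op$, which covers evaluation at the target $\Fun([1],\mC)\to\mC$.
\end{construction}

We check that this is the $\infty$-category of monads of \cite[Section 4.1]{Heine}, which is defined as follows. Put $B:=\mC^\op$ and $F:=j(\id_\mC)\in\mK(\mC)$. The cartesian monoidal $\infty$-category $\Cat_{/B}$ acts on $\mK(\mC)$ by objectwise fiber product over $B$. Let $\mV\to B$ be the endomorphism algebra of $F$ for this action. Heine's $\infty$-category of monads is the $\infty$-category $\Alg^B(\mV)\to B$ of fiberwise algebras, which is determined by $\Fun_B(R,\Alg^B(\mV))\simeq\Alg(\Fun_B(R,\mV))$ for $R\to B$.

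\begin{lemma}\label{compare}
There is an equivalence $\Alg^B(\mV)\simeq\Mon(\mC)$ over $B$. The fiber over $X\in\mC$ is $\Alg(\Mor(X,X))$.
\end{lemma}

\begin{proof}
Let $X\colon S\to\mC$ be a functor and $R:=S^\op$. By base change, $R\times_B\mV$ acts on $R\times_BF\simeq jX$ in $\mK(S)$. We restrict this action along the evaluation map $\Fun_B(R,\mV)\times R\to R\times_B\mV$, which is a map of monoids over $R$. This gives a monoidal functor $\Fun_B(R,\mV)\to\Opl(X,X)$, natural in $S\in\Cat_{/\mC}$. It is an equivalence, because on maps out of any $\infty$-category $D$ it induces the composite
$$\Map_{/B}(D\times R,\mV)\simeq\Map_{\mK(\mC)}((D\times R)\times_BF,\,F)\simeq\Map(D,\Opl(X,X))$$
of the universal property of $\mV$ and \eqref{basechange}. Therefore $\Fun_B(S^\op,\Alg^B(\mV))\simeq\Alg(\Opl(X,X))$. Passing to spaces of objects gives the first claim, and $S=[0]$ gives the second.
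\end{proof}

\begin{notation}
The objects of $\Act(\mC)$ are morphisms of $\mC$ equipped with an action of a monad. Let $\Act(\mC)^\en$ be the full subcategory of endomorphism actions on right adjoint morphisms, and let $\Act(\mC)^\EM$ be the full subcategory of Eilenberg-Moore actions.
\end{notation}

\subsection{Oplax squares}

From now on only the shapes $S=[0]$ and $S=[1]$ occur. Let $h\colon Y_0\to Y_1$ and $f\colon X_0\to X_1$ be objects of $\Fun([1],\mC)$. Restriction to $i\in[1]$ is a $2$-functor $\ev_i\colon\mK([1])\to\mK([0])$. It sends $a\in\Opl(h,f)$ to its component $a_i\colon Y_i\to X_i$. Let $c\colon\id_{Y_0}\to h$ be the morphism of $\Fun([1],\mC)$ with components $\id_{Y_0}$ and $h$. It is natural in $h$.

\begin{lemma}\label{squares}\leavevmode
\begin{enumerate}
\item The following square is a pullback:
\begin{equation}\label{glue}
\begin{tikzcd}
\Opl(h,f)\ar[r,"c^*"]\ar[d,"\ev_1"']&\Opl(\id_{Y_0},f)\ar[d,"\ev_1"]\\
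\Mor(Y_1,X_1)\ar[r,"h^*"]&\Mor(Y_0,X_1).
\end{tikzcd}
\end{equation}
\item Naturally in $h\in\Fun([1],\mC)$, and compatibly with $\ev_0$ and $\ev_1$, the $\infty$-category $\Opl(h,f)$ is the comma $\infty$-category of
$$\Mor(Y_1,X_1)\xrightarrow{h^*}\Mor(Y_0,X_1)\xleftarrow{f_*}\Mor(Y_0,X_0).$$
So its objects are triples $(a_0,a_1,\theta\colon a_1h\to fa_0)$.
\item For $Y\in\mC$ the map $\Map_{\Fun([1],\mC)}(\id_Y,f)\to\Opl(\id_Y,f)^\simeq$ is an equivalence onto the subspace of triples in which $\theta$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $I=[1]^\op$ and let $r\colon\{1\}\to I$ be the inclusion. The morphism $c$ and the counit of $r_!\dashv r^*$ give a square in $\mK([1])$:
$$\begin{tikzcd}
r_!r^*j(\id_{Y_0})\ar[r]\ar[d]&j(\id_{Y_0})\ar[d]\\
r_!r^*j(h)\ar[r]&j(h).
\end{tikzcd}$$
Its value at $Z\in\mC$ is the pushout square of Proposition \ref{fib} (2) for $h_*\colon\Mor(Z,Y_0)\to\Mor(Z,Y_1)$. So it is a pushout, and $\Mor(-,jf)$ carries it to a pullback. By adjunction this pullback is \eqref{glue}.

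(2): For $Y\in\mC$ we have $j(\id_Y)\simeq\iota Y\times I$. The $2$-adjunction $(-)\times I\dashv\Fun_I(I,-)$, the $2$-Yoneda lemma and Proposition \ref{fib} (2) give equivalences
$$\Opl(\id_Y,f)\simeq\Fun_I(I,(jf)(Y))\simeq\id_{\Mor(Y,X_1)}\downarrow f_* ,$$
natural in $Y$. Inserting them into (1) proves (2).

(3): The image under $j$ of a morphism $\id_Y\to f$ preserves cartesian morphisms. The associated section of $(jf)(Y)$ is the image of the cartesian section $\{\id_Y\}\times I$, so its $\theta$ is invertible. Now $\ev_0$ maps both $\Map(\id_Y,f)$ and the space of triples with invertible $\theta$ to $\Map(Y,X_0)$ by an equivalence. The claim follows by two-out-of-three.
\end{proof}

\subsection{A classification of right adjoints by endomorphism actions}

\begin{proposition}\label{propp}
The functor $p$ restricts to an equivalence $\Act(\mC)^\en\to\Fun([1],\mC)^\R$.
\end{proposition}

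\begin{proof}
A functor is an equivalence if it induces equivalences on $\Map([n],-)$ for $n=0,1$. By Construction \ref{defact}, the fiber of the induced map over $g\colon[n]\to\Fun([1],\mC)^\R$ is the space of those actions on $g$ in $\mK([n])$ whose components are endomorphism actions. We have to show that this space is contractible. For $n=0$ this holds by Lemma \ref{adjoint} (1) and Proposition \ref{lurie} (1).

Let $n=1$. Then $g$ is a morphism $h\to f$ in $\Fun([1],\mC)$ whose components $g_i\colon Y_i\to X_i$ have left adjoints $l_i$, with counits $\varepsilon_i$. By Proposition \ref{lurie} (1) it suffices to prove the following about $g^*\colon\Opl(f,f)\to\Opl(h,f)$:
\begin{itemize}
\item[$(*)$] There is a universal morphism to $g$, and a morphism $\alpha\colon Tg\to g$ is universal if and only if its components $\alpha_i\colon T_ig_i\to g_i$ are universal.
\end{itemize}
By Lemma \ref{squares} (2), $g^*$ is the functor between comma $\infty$-categories induced by the diagram
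$$\begin{tikzcd}
\Mor(X_1,X_1)\ar[r,"f^*"]\ar[d,"g_1^*"']&\Mor(X_0,X_1)\ar[d,"g_0^*"]&\Mor(X_0,X_0)\ar[l,"f_*"']\ar[d,"g_0^*"]\\
\Mor(Y_1,X_1)\ar[r,"h^*"]&\Mor(Y_0,X_1)&\Mor(Y_0,X_0)\ar[l,"f_*"']
\end{tikzcd}$$
and $g$ is a triple $(g_0,g_1,\theta)$. Put $E_i:=g_il_i$ and $\beta_i:=g_i\varepsilon_i\colon E_ig_i\to g_i$. By Lemma \ref{adjoint} (1) the $2$-morphisms $\beta_1$, $f\beta_0$ and $\beta_0$ are universal for the three vertical functors. Universality of $f\beta_0$ provides $\lambda\colon E_1f\to fE_0$ together with a commutative square
$$\begin{tikzcd}
E_1g_1h\simeq E_1fg_0\ar[r,"\lambda g_0"]\ar[d,"\beta_1h"']&fE_0g_0\ar[d,"f\beta_0"]\\
g_1h\ar[r,"\theta"]&fg_0 .
\end{tikzcd}$$
These data form an object $E=(E_0,E_1,\lambda)$ of $\Opl(f,f)$ and a morphism $\beta\colon Eg\to g$. For $T\in\Opl(f,f)$, formula \eqref{commamaps} identifies the induced map $\Map(T,E)\to\Map(Tg,g)$ with the map between the pullbacks of the rows of
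$$\begin{tikzcd}
\Map(T_1,E_1)\ar[r]\ar[d]&\Map(T_1f,fE_0)\ar[d]&\Map(T_0,E_0)\ar[l]\ar[d]\\
\Map(T_1g_1,g_1)\ar[r]&\Map(T_1fg_0,fg_0)&\Map(T_0g_0,g_0).\ar[l]
\end{tikzcd}$$
The vertical maps are induced by $\beta_1$, $f\beta_0$ and $\beta_0$, so they are equivalences. Hence $\beta$ is universal.

Any $\alpha\colon Tg\to g$ is now of the form $\beta\circ\tau g$ for some $\tau\colon T\to E$, and $\alpha$ is universal if and only if $\tau$ is an equivalence. In the same way $\alpha_i\simeq\beta_i\circ\tau_ig_i$ is universal if and only if $\tau_i$ is an equivalence. Equivalences in a comma $\infty$-category are detected on components, so $(*)$ follows.
\end{proof}

\subsection{A classification of monads by Eilenberg-Moore actions}

\begin{notation}
Let $Y,X\colon S\to\mC$ be functors and $T\in\Alg(\Opl(X,X))$. The space of natural transformations $Y\to X$ equipped with an action of $T$ is
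$$L_T(Y):=\Map_{\Fun(S,\mC)}(Y,X)\times_{\Opl(Y,X)^\simeq}\LMod_T(\Opl(Y,X))^\simeq .$$
It is contravariant in $Y$ and compatible with restriction in $S$. For $S=[0]$ it is $\LMod_T(\Mor(Y,X))^\simeq$.
\end{notation}

By Construction \ref{defact} the pair $(X,T)$ is a functor $S\to\Mon(\mC)^\op$, and the space of its lifts along $q$ is the space of pairs $(Y,M)$ with $Y\colon S\to\mC$ and $M\in L_T(Y)$.

\begin{proposition}\label{propq}
For $i=0,1$ let $T_i$ be a monad on $X_i$ and let $a_i=(Y_i,M_i)$ be an object of $\Act(\mC)$ over $T_i$. If $a_1$ is an Eilenberg-Moore action, then $q$ induces an equivalence
$$\Map_{\Act(\mC)}(a_0,a_1)\to\Map_{\Mon(\mC)^\op}(T_0,T_1).$$
If $T_0=T_1$, the preimage of the identity is given by the morphism $h\colon Y_0\to Y_1$ with $M_1h\simeq M_0$.
\end{proposition}

\begin{proof}
A point of the target consists of a morphism $f\colon X_0\to X_1$ and an algebra $T$ in $\Opl(f,f)$ with components $T_0$ and $T_1$. The fiber over this point is the space of pairs of a morphism $h\colon Y_0\to Y_1$ and a point in the fiber of
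\begin{equation}\label{ends}
(\ev_0,\ev_1)\colon L_T(h)\to L_{T_0}(Y_0)\times L_{T_1}(Y_1)
\end{equation}
over $(M_0,M_1)$. We compute \eqref{ends} in two steps.

First, \eqref{glue} is a pullback square of $\Opl(f,f)$-linear functors, where $\Opl(f,f)$ acts on the bottom row through $\ev_1$. So it induces a pullback square on spaces of $T$-modules. The analogous square with $\Map_{\Fun([1],\mC)}$ in the top row and $\Map_\mC$ in the bottom row is also a pullback, by the formula for mapping spaces in an arrow category. Hence, naturally in $h$,
\begin{equation}\label{Lglue}
L_T(h)\simeq L_T(\id_{Y_0})\times_{L_{T_1}(Y_0)}L_{T_1}(Y_1).
\end{equation}
Here $\ev_1$ is the second projection. Since $c_0=\id$, the map $\ev_0$ is the first projection followed by $\ev_0$.

Second, we claim that $\ev_0\colon L_T(\id_{Y_0})\to L_{T_0}(Y_0)$ is an equivalence. Let $\mN:=\Opl(\id_{Y_0},f)$, and let $\mN'$ be the full subcategory of triples with invertible $\theta$. By Lemma \ref{squares} (3), $L_T(\id_{Y_0})$ is the space of $T$-modules in $\mN$ whose underlying object lies in $\mN'$. The functor $\ev_0\colon\mN\to\Mor(Y_0,X_0)$ is $\Opl(f,f)$-linear for the action through $\ev_0$ on the target. It is essentially surjective on $\mN'$, since it sends $(a,fa,\id)$ to $a$. For $m\in\mN$ and $n\in\mN'$ formula \eqref{commamaps} gives
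$$\Map(m,n)\simeq\Map(m_1,n_1)\times_{\Map(m_1,fn_0)}\Map(m_0,n_0)\simeq\Map(m_0,n_0).$$
So the claim follows from Lemma \ref{transfer}.

Let $N\in L_{T_1}(Y_0)$ be the image of $M_0$ under
\begin{equation}\label{transport}
L_{T_0}(Y_0)\xleftarrow[\simeq]{\ \ev_0\ }L_T(\id_{Y_0})\xrightarrow{\ \ev_1\ }L_{T_1}(Y_0).
\end{equation}
It does not depend on $h$. By \eqref{Lglue} the fiber of \eqref{ends} over $(M_0,M_1)$ is the space of equivalences $M_1h\simeq N$, naturally in $h\in\Map(Y_0,Y_1)$. The fiber over $(f,T)$ of the map in the statement is therefore the fiber over $N$ of
$$\Map(Y_0,Y_1)\to L_{T_1}(Y_0),\qquad h\mapsto M_1h .$$
This map is an equivalence by Definition \ref{defEM}, so the fiber is contractible.

If $(f,T)$ is an identity, restriction along $[1]\to[0]$ is a common section of the two maps in \eqref{transport}. Then $N\simeq M_0$, which proves the last statement.
\end{proof}

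\begin{notation}
Using Proposition \ref{propp} we define $\End$ as the following composite of functors over $\mC$:
$$\End\colon\Fun([1],\mC)^\R\simeq\Act(\mC)^\en\xrightarrow{\ q\ }\Mon(\mC)^\op .$$
It sends a right adjoint morphism to its monad.
\end{notation}

\begin{theorem}\label{main}
Suppose that every monad in $\mC$ has an Eilenberg-Moore object. Then $\End$ has a fully faithful right adjoint
$$\Alg\colon\Mon(\mC)^\op\to\Fun([1],\mC)^\R,$$
whose value at a monad is its Eilenberg-Moore object. Its essential image is $\Fun([1],\mC)^\mon$, so that
$$\Mon(\mC)^\op\simeq\Fun([1],\mC)^\mon .$$
The unit at a right adjoint $g\colon Y\to X$ is the morphism over $X$ that classifies the endomorphism action on $g$.
\end{theorem}

\begin{proof}
Let $T$ be a monad and $e$ any Eilenberg-Moore action of $T$. By Proposition \ref{EMend} it lies in $\Act(\mC)^\en$. By Proposition \ref{propq} the equivalence $q(e)\simeq T$ is universal for $q\colon\Act(\mC)^\en\to\Mon(\mC)^\op$. So this functor has a right adjoint that sends $T$ to $e$. The counit is an equivalence, so the right adjoint is fully faithful. Since $e$ was arbitrary, its essential image is $\Act(\mC)^\EM$.

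We transport this adjunction along the equivalence of Proposition \ref{propp}. That equivalence carries $\Act(\mC)^\EM$ onto $\Fun([1],\mC)^\mon$, by the definition of monadic morphisms. The unit at $a\in\Act(\mC)^\en$ is the preimage of the identity of $q(a)$, which the last statement of Proposition \ref{propq} identifies as claimed.
\end{proof}

\begin{corollary}\label{fiber}
Suppose that every monad in $\mC$ has an Eilenberg-Moore object, and let $X\in\mC$. The adjunction of Theorem \ref{main} restricts to an adjunction
$$(\mC_{/X})^\R\rightleftarrows\Alg(\Mor(X,X))^\op ,$$
where $(\mC_{/X})^\R\subset\mC_{/X}$ is the full subcategory of right adjoints. Its right adjoint is fully faithful, and the essential image consists of the monadic morphisms.
\end{corollary}

\begin{proof}
$\End$ is a functor over $\mC$ and the counit is an equivalence. So the adjunction is relative to $\mC$ and restricts to the fibers over $X$ \cite[Section 7.3.2]{HA}. The fiber of $\Mon(\mC)^\op$ is given by Lemma \ref{compare}.
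\end{proof}

\begin{remark}
The existence of Eilenberg-Moore objects was first used in the proof of Theorem \ref{main}. For an arbitrary $(\infty,2)$-category $\mC$, Propositions \ref{EMend}, \ref{propp} and \ref{propq} show that $\End$ identifies $\Fun([1],\mC)^\mon$ with the full subcategory of $\Mon(\mC)^\op$ on the monads that have an Eilenberg-Moore object.
\end{remark}

\end{document}
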